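# The Galvin–Mycielski–Solovay theorem characterizes local compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Hrušák and Zindulka that, under CH, the Galvin–Mycielski–Solovay theorem holds in a Polish group if and only if the group is locally compact. The weaker hypothesis $\operatorname{cov}(\mathcal M)=\mathfrak d$ suffices. In ZFC, we determine the Miller–Steprāns covering number of every non-locally compact Polish group. We also answer questions of Zindulka by characterizing the meager-additive sets in all Polish groups and the null-additive sets in all locally compact Polish groups.

## 1. Introduction

A subset of a metric space has *strong measure zero* (smz) if, for every sequence $\varepsilon_n>0$, it can be covered by sets $E_n$ with $\operatorname{diam}E_n\le\varepsilon_n$. In a Polish group $G$ we use a compatible left-invariant metric unless another is specified.

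Call $X\subseteq G$ a *Prikry set* if $XM\ne G$ for every meager $M$. Prikry observed that such sets are smz. The converse was proved for $\mathbb R$ by Galvin, Mycielski and Solovay [GMS], and for locally compact Polish groups by Kysiak and by Fremlin (see [HZi, §3]). Say that $G$ *satisfies GMS* if this converse holds in $G$.

Under the Borel Conjecture every Polish group satisfies GMS, since by a theorem of Carlson all its smz sets are countable. A counterexample therefore needs a set-theoretic hypothesis.

**Conjecture** ([HZi, Conjecture 3.6]; see also [HZa]). Under CH, a Polish group satisfies GMS if and only if it is locally compact.

Hrušák, Wohofsky and Zindulka [HWZ] showed that GMS consistently fails in $\mathbb Z^\omega$. Hrušák and Zapletal [HZa] proved the conjecture for groups with a bi-invariant metric and for closed subgroups of $S_\infty$. We prove it in full.

**Theorem A.** *Assume $\operatorname{cov}(\mathcal M)=\mathfrak d$. Every non-locally compact Polish group $G$ has an smz subset $X$ and a closed nowhere dense subset $F$ with $XF=G$. Hence a Polish group satisfies GMS if and only if it is locally compact.*

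The hypothesis follows from CH, from Martin's Axiom, and from $\mathfrak d=\aleph_1$. All our other results are theorems of ZFC.

Let $\operatorname{cov}^*(G)$ be the least number of translates of one closed nowhere dense set needed to cover $G$. Miller and Steprāns [MS] asked which values it can take. For nondiscrete locally compact $G$, it is the least size of a non-smz subset of $\mathbb R$ [HWZ]. For non-locally compact $G$, it was known to equal $\operatorname{cov}(\mathcal M)$ when $G$ has a complete left-invariant metric [DM, HWZ]. We remove that assumption, so these are the only two values.

Following Bartoszyński and Judah [BJ], call $X\subseteq2^\omega$ an $R^{\mathcal M}$ *set* if $\bigcup_{x\in X}H_x\ne2^\omega$ for every Borel $H\subseteq 2^\omega\times2^\omega$ with meager vertical sections. Call it an $SR^{\mathcal M}$ *set* if all these unions are meager.

**Theorem B.** *Let $G$ be a non-locally compact Polish group.*

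1. *$G$ contains a uniformly homeomorphic copy of $\omega^\omega$.*
2. *A set $X\subseteq2^\omega$ is an $R^{\mathcal M}$ set if and only if all its Borel images in $G$ are Prikry, if and only if they are all smz.*
3. *Both $\operatorname{cov}^*(G)$ and the least size of a non-smz subset of $G$ equal $\operatorname{cov}(\mathcal M)$.*

A set $X$ is *meager-additive* if $XM$ is meager for every meager $M$. In a locally compact group, *null-additive* sets are defined in the same way using Haar measure. The metric notions of sharp and strict measure zero are recalled in §5 and §6.

Zindulka [Z1] proved that meager-additivity implies sharp measure zero in groups with a bi-invariant metric, and proved the converse in locally compact groups. He asked whether the equivalence holds in all locally compact groups, and whether it consistently fails in other Polish groups.

**Theorem C.** *In every Polish group, a set is meager-additive if and only if it has sharp measure zero in some (equivalently, every) compatible complete metric.*

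In [Z2], Zindulka proved that strict measure zero implies null-additivity in locally compact Polish groups. He obtained the converse for finite products of $2^\omega$, $\mathbb R$ and $\mathbb T$, and posed the general converse as his main question.

**Theorem D.** *In every locally compact Polish group, every null-additive set has strict measure zero. Thus the two notions coincide.*

Strict measure zero implies sharp measure zero [Z2]. So Shelah's theorem [S], that null-additive sets are meager-additive, holds in every locally compact Polish group.

**Method.** The idea of [BJ] is to turn characterizations of cardinal invariants into statements about individual sets, relating additive properties to the combinatorics of images in $\omega^\omega$. We apply it in Theorem B(2) and Corollary 5.1. We prove Theorems A and B by constructing two maps $\omega^\omega\to G$. The first turns dominating families into non-Prikry sets. The second does the same for families with no infinitely often equal real. Theorems C and D use the Baire-category decomposition from the proof of Shelah's theorem in [BJ, §3]. Theorem D also uses a version of the independent sets in that proof.

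## 2. Conventions

Fix a compatible left-invariant metric $\lambda$ on $G$, and put
$$|x|=\lambda(x,e),\qquad \rho(x,y)=\lambda(x^{-1},y^{-1})=|xy^{-1}|,\qquad D=\lambda+\rho .$$
Then $\rho$ is right-invariant and $D$ is complete [BK, §1.2]. The sets $V_r=\{x:|x|<r\}$ are symmetric. The open $\lambda$-balls are the sets $xV_r$, and the open $\rho$-balls are the sets $V_rx$. A sequence is *$\eta$-separated* if its terms have mutual distances at least $\eta$, and *separated* if this holds for some $\eta>0$.

A set that is totally bounded in both $\lambda$ and $\rho$ has compact closure. Since $V_r$ is symmetric, this gives:

**(2.1)** If $G$ is not locally compact, every $V_r$ contains an infinite $\lambda$-separated sequence.

Fix a dense set $Q=\{q_k:k\in\omega\}$ and a base $\{B_k:k\in\omega\}$ of nonempty open sets. We often use the equivalence
$$gX\cap C\neq\emptyset\iff g\in CX^{-1}=(XC^{-1})^{-1}.\tag{2.2}$$

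## 3. Proof of Theorem A

In this section and the next, $G$ is not locally compact.

**Lemma 3.1.** *Every nonempty open set $O$ contains an infinite sequence separated in both $\lambda$ and $\rho$.*

*Proof.* Choose $z$ and $r$ with $V_rzV_r\subseteq O$. By (2.1), there are $\eta>0$ and a sequence $(a_i)$ in $V_r$ that is $2\eta$-separated in $\lambda$.

Consider the array $(a_i^{-1}za_j)_{i,j<n}$ of points of $O$. Its rows are $2\eta$-separated in $\lambda$, and its columns are $2\eta$-separated in $\rho$. An open ball of radius $\eta$, in either metric, therefore contains at most $n$ of the $n^2$ entries.

Given $m$ previously chosen points, take $n>2m$. Some entry is at distance at least $\eta$ from all of them in both metrics. Continue recursively. ∎

Starting with $O_\emptyset=G$, use the lemma to choose nonempty open sets $O_s$ and numbers $\eta_s>0$, for $s\in\omega^{<\omega}$, such that:

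- **(T1)** $\overline{O_{s^\frown j}}\subseteq O_s$ and $\operatorname{diam}_D O_{s^\frown j}\le2^{-|s|-j}$;
- **(T2)** for $i\ne j$, the sets $O_{s^\frown i}$ and $O_{s^\frown j}$ are at distance at least $\eta_s$ in both $\lambda$ and $\rho$.

For $x\in\omega^\omega$, let $\Phi(x)$ be the unique point of $\bigcap_nO_{x\restriction n}$.

**Proposition 3.2 (ZFC).** *There is a closed nowhere dense $C\subseteq G$ such that for every $g\in G$ there is $h_g:\omega^{<\omega}\to\omega$ with*
$$\bigl(\forall n\ \ x(n)\ge h_g(x{\restriction}n)\bigr)\ \Longrightarrow\ g\Phi(x)\in C .$$

*Proof.* Put $W_s=V_{\eta_s/3}$. By (T2), the sets $W_sO_{s^\frown j}$, $j\in\omega$, have mutual $\rho$-distances at least $\eta_s/3$, so they form a locally finite family. Left translations are homeomorphisms. Hence $(qW_sO_{s^\frown j})_{j\in\omega}$ is locally finite for every $q$.

Enumerate $\omega^{<\omega}\times Q$ as $(s_m,p_m)_{m\in\omega}$. For each $k$, choose an open neighborhood $H_k$ of $q_k$ such that $\operatorname{diam}_\lambda H_k<\eta_\emptyset$ and, for all $m\le k$ and all $j$,
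$$H_k\cap p_mW_{s_m}O_{s_m{}^\frown j}\neq\emptyset\ \Longrightarrow\ \operatorname{diam}_\lambda H_k<\eta_{s_m{}^\frown j}.\tag{3.1}$$
To do this, first take a neighborhood meeting only finitely many of the displayed sets, and then shrink it. The set $C=G\setminus\bigcup_kH_k$ is closed and nowhere dense.

Fix $g$. Call $s$ *good* if every $H_k$ meeting $gO_s$ has $\lambda$-diameter less than $\eta_s$. The empty sequence is good.

Suppose $s$ is good, and choose $m$ with $s_m=s$ and $g\in p_mW_s$. By (T2) and left invariance, each $H_k$ meets at most one of the sets $gO_{s^\frown j}$. We can therefore choose $h_g(s)$ so that
$$gO_{s^\frown j}\cap H_k=\emptyset\quad\text{whenever } j\ge h_g(s)\text{ and }k\le\max(m,|s|).$$
For $j\ge h_g(s)$, any $H_k$ meeting $gO_{s^\frown j}$ has $k>m$ and meets $p_mW_sO_{s^\frown j}$. By (3.1), $s^\frown j$ is good. At nodes that are not good, set $h_g(s)=0$.

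Now suppose $x(n)\ge h_g(x{\restriction}n)$ for all $n$. By induction, every $x{\restriction}n$ is good and $gO_{x\restriction(n+1)}$ misses $H_n$. Thus $g\Phi(x)\in C$. ∎

*Proof of Theorem A.* Let $\kappa=\operatorname{cov}(\mathcal M)=\mathfrak d$. Choose functions $h^\alpha:\omega^{<\omega}\to\omega$, for $\alpha<\kappa$, that are cofinal in the pointwise order. Also choose positive sequences $\varepsilon^\alpha$, for $\alpha<\kappa$, such that every positive sequence lies pointwise above one of them.

List $\omega^{<\omega}$ as $(t_n)$, with every node appearing infinitely often. By (T1), for each $\beta<\kappa$ and each $n$ we can choose $u_n^\beta=t_n{}^\frown j$ with $j\ge n$ and $\operatorname{diam}_DO_{u_n^\beta}\le\varepsilon_n^\beta$. Put
$$A_\beta=\{x:\exists n\ u_n^\beta\subseteq x\},\qquad Z_\alpha=\{x:\forall n\ x(n)\ge h^\alpha(x{\restriction}n)\}.$$
The space $Z_\alpha$ is homeomorphic to $\omega^\omega$. Every node has infinitely many immediate successors among the $u_n^\beta$, so $A_\beta\cap Z_\alpha$ is dense and open in $Z_\alpha$. Since $\alpha<\operatorname{cov}(\mathcal M)$, we can choose
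$$x_\alpha\in Z_\alpha\cap\bigcap_{\beta\le\alpha}A_\beta .$$
Let $X=\{\Phi(x_\alpha):\alpha<\kappa\}$.

Given $g\in G$, choose $\alpha$ with $h^\alpha\ge h_g$. Then $g\Phi(x_\alpha)\in C$. By (2.2), $XC^{-1}=G$.

It remains to show that $X$ is smz. We show this in $D$, which implies it in $\lambda$. Given $\delta_n>0$, choose $\beta$ with $\varepsilon_n^\beta\le\delta_{2n}$ for all $n$. The sets $O_{u_n^\beta}$ cover every $\Phi(x_\alpha)$ with $\alpha\ge\beta$.

Fewer than $\operatorname{cov}(\mathcal M)$ points remain. For each such point $y$, the set
$$\{(z_n)\in Q^\omega:\exists n\ D(y,z_n)<\delta_{2n+1}/2\}$$
is dense and open in $Q^\omega$, where $Q$ is discrete. One sequence $(z_n)$ lies in all these sets. The corresponding balls have diameters at most $\delta_{2n+1}$ and cover the remaining points. ∎

## 4. Proof of Theorem B

When $\lambda$ is complete, a copy of $\omega^\omega$ is obtained from infinite products of separated sets (compare [DM, HWZ]). When $\lambda$ is incomplete, such products need not converge. The next lemma shows that incompleteness itself supplies factors for which they do.

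**Lemma 4.1.** *If $\lambda$ is incomplete, every $V_r$ contains an infinite $\lambda$-separated sequence that is $\rho$-totally bounded.*

*Proof.* The metric $\rho$ is also incomplete. Let $(b_j)$ be $\rho$-Cauchy and nonconvergent. It has no $\lambda$-Cauchy subsequence, since such a subsequence would converge in $D$ and force $(b_j)$ to converge. Passing to a subsequence, we may assume that $(b_j)$ is $\lambda$-separated and that $\rho(b_j,b_0)<r$ for all $j$.

The sequence $a_j=b_jb_0^{-1}$ lies in $V_r$ and is $\rho$-Cauchy. For $i\ne j$, the elements $a_i^{-1}a_j=b_0(b_i^{-1}b_j)b_0^{-1}$ avoid a fixed neighborhood of $e$. So $(a_j)$ is $\lambda$-separated. ∎

We need two standard facts about $\rho$-totally bounded sets $P$ and $P'$.

**(a)** For every $\varepsilon>0$ there is $r>0$ with $pV_rp^{-1}\subseteq V_\varepsilon$ for all $p\in P$. Indeed, take a finite $F$ with $P\subseteq V_{\varepsilon/3}F$, and choose $r$ with $fV_rf^{-1}\subseteq V_{\varepsilon/3}$ for all $f\in F$.

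**(b)** The product $PP'$ is $\rho$-totally bounded. With $r$ and $F$ as in (a), take a finite $F'$ with $P'\subseteq V_rF'$. Then $PP'\subseteq V_\varepsilon PF'\subseteq V_{2\varepsilon}FF'$.

*Proof of (1).* Put $r_0=1$. Given $r_n$, choose a sequence $A_n=\{a_j^n:j\in\omega\}\subseteq V_{r_n}$ that is $3\eta_n$-separated in $\lambda$, taking the numbers $\eta_n>0$ decreasing. Then choose $0<r_{n+1}\le\frac12\min(r_n,\eta_n)$.

If $\lambda$ is incomplete, choose each $A_n$ by Lemma 4.1. Using (a) and (b), also require
$$pV_{r_{n+1}}p^{-1}\subseteq V_{2^{-n}}\qquad\text{for all }p\in A_0\cdots A_n .$$

For $x\in\omega^\omega$, put $p_n(x)=a^0_{x(0)}\cdots a^n_{x(n)}$. This sequence is $\lambda$-Cauchy. In the incomplete case we also have $\rho(p_{n+1}(x),p_n(x))<2^{-n}$, so it is $D$-Cauchy. In either case it has a limit $\Psi(x)\in G$, and
$$\lambda(p_n(x),\Psi(x))\le2r_{n+1}\le\eta_n .$$
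Thus $\Psi$ is uniformly continuous. If $x$ and $y$ first differ at $m$, then $\lambda(p_m(x),p_m(y))\ge3\eta_m$, so $\lambda(\Psi(x),\Psi(y))\ge\eta_m$. Consequently
$$x(n)\ne y(n)\ \Longrightarrow\ \lambda(\Psi(x),\Psi(y))\ge\eta_n,\tag{4.1}$$
and $\Psi$ is a uniform embedding. ∎

Call $Y\subseteq\omega^\omega$ *guessable* if some $h\in\omega^\omega$ agrees infinitely often with each member of $Y$. We use two known results:

- A set is an $R^{\mathcal M}$ set if and only if all its Borel images in $\omega^\omega$ are guessable [BJ, Theorem 4.3].
- The least size of a non-guessable set is $\operatorname{cov}(\mathcal M)$ [B].

**Lemma 4.2.** *If $\Psi[Y]$ is smz, then $Y$ is guessable.*

*Proof.* Split $\omega$ into infinitely many infinite sets and apply smz on each. This gives sets $E_n$ of $\lambda$-diameter less than $\eta_n$ that cover every point of $\Psi[Y]$ infinitely often. By (4.1), all members of $\Psi^{-1}[E_n]$ have the same $n$th coordinate. Let $h(n)$ be that value, or $0$ if the preimage is empty. ∎

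*Proof of (2).* Let $X$ be an $R^{\mathcal M}$ set, $f:2^\omega\to G$ a Borel map, and $M\subseteq G$ a meager Borel set. The Borel set $\{(x,g):g\in f(x)M\}$ has meager sections. Since $G$ is a perfect Polish space, there is a category-preserving Borel isomorphism between $G$ and $2^\omega$. Hence $f[X]M\ne G$.

Prikry sets are smz. Finally, suppose all Borel images of $X$ in $G$ are smz. By Lemma 4.2, all its Borel images in $\omega^\omega$ are guessable, so $X$ is an $R^{\mathcal M}$ set. ∎

*Proof of (3).* Let $\nu$ be the least size of a non-smz subset of $G$. Lemma 4.2 gives $\nu\le\operatorname{cov}(\mathcal M)$.

If $(\varepsilon_n)$ witnesses that $X\subseteq G$ is not smz, then every $gX$ meets the closed nowhere dense set $C=G\setminus\bigcup_nq_nV_{\varepsilon_n/2}$. By (2.2), $XC^{-1}=G$. Therefore
$$\operatorname{cov}(\mathcal M)\le\operatorname{cov}^*(G)\le\nu\le\operatorname{cov}(\mathcal M).\qquad∎$$

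## 5. Proof of Theorem C

A set $X$ has *sharp measure zero* if for every positive sequence $(\varepsilon_n)$ there are sets $E_n$ with $\operatorname{diam}E_n\le\varepsilon_n$, and a partition of $\omega$ into consecutive finite intervals $I_l$, such that each $x\in X$ lies in $\bigcup_{n\in I_l}E_n$ for all but finitely many $l$.

A *gauge* is a nondecreasing right-continuous function $\varphi:[0,\infty)\to[0,\infty)$ vanishing exactly at $0$. Call a set *$\varphi$-small* if it has finite covers $\mathcal E$ with $\sum_{E\in\mathcal E}\varphi(\operatorname{diam}E)$ arbitrarily small. We use these facts from [Z1, §2]:

- **(S1)** Sharp measure zero sets form a $\sigma$-ideal and are preserved by uniformly continuous maps. In a complete space, each is contained in a $\sigma$-compact set.
- **(S2)** If for every gauge $\varphi$ the set $X$ is a countable union of $\varphi$-small sets, then $X$ has sharp measure zero.

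By (S1), the notion is the same for all compatible complete metrics, so we use $D$. The theorem is trivial for discrete groups. Assume therefore that $G$ has no isolated points.

### Sharp measure zero implies meager-additivity

This direction adapts the argument of [GMS, Z1]. By (S1), we may assume $X\subseteq K$ with $K$ compact and nonempty. It suffices to show that $CX^{-1}$ is meager for each closed nowhere dense $C$.

For every nonempty open $P$ and every $y\in K$, there are a nonempty open $P'\subseteq P$ and a neighborhood $U$ of $y$ with $P'U\cap C=\emptyset$. Compactness and the Lebesgue number lemma therefore give, recursively, finite families $\mathcal P_n\supseteq\{B_0,\dots,B_n\}$ of nonempty open sets and numbers $\varepsilon_n>0$ with the following property:

> If $P\in\mathcal P_n$ and $E\subseteq K$ has $D$-diameter at most $\varepsilon_n$, then some $P'\in\mathcal P_{n+1}$ satisfies $P'\subseteq P$ and $P'E\cap C=\emptyset$.

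Take $E_n\subseteq K$ and $I_l$ witnessing sharp measure zero for this sequence. The sets $X_j=\bigcap_{l\ge j}\bigcup_{n\in I_l}E_n$ cover $X$.

Given $i$ and $j$, choose $l\ge j$ with $\min I_l\ge i$. Start with $B_i$ and apply the property successively for each $n\in I_l$. This yields a nonempty open $P\subseteq B_i$ with $PX_j\cap C=\emptyset$. So each $CX_j^{-1}$ is nowhere dense, as required.

### Meager-additivity implies sharp measure zero

Let $X$ be meager-additive and let $\varphi$ be a gauge. We will cover $X$ by countably many sets that are $\varphi$-small in $\lambda$ and have compact closure. By (S2), $X$ then has sharp measure zero in $\lambda$. Since $\lambda$ and $D$ are uniformly equivalent on compact sets, (S1) finishes the proof.

**Step 1: a nowhere dense test set.** We construct regular open sets $H_k$ with pairwise disjoint closures. At stage $k$, put $R_k=B_k\setminus\bigcup_{i<k}\overline{H_i}$. If $R_k$ is empty, put $H_k=\emptyset$. Otherwise call $k$ *active*.

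At an active stage, choose $c_k\in R_k$, a number $r_k>0$, and nonempty open sets $O^k_\sigma$ with points $o^k_\sigma\in O^k_\sigma$, for $\sigma\in2^{<\omega}$, such that
$$O^k_\emptyset V_{r_k}\subseteq R_k,\qquad O^k_{\sigma^\frown i}\subseteq O^k_\sigma,\qquad\operatorname{diam}_\lambda O^k_\sigma\le2^{-|\sigma|},$$
$$\gamma^k_m:=\min_{|\sigma|=m}\rho(O^k_{\sigma^\frown0},O^k_{\sigma^\frown1})>0\quad\text{for all }m.$$
Next choose a nonempty regular open $H_k$ whose closure lies in $R_k\cap V_{2^{-k}}c_k$ and avoids $c_i$ for all active $i\le k$. Make it so small that, for all active $l\le k$ and all $|\sigma|\le k$,
$$\operatorname{diam}_\rho H_k<\gamma^l_k,\qquad \varphi(\operatorname{diam}_\lambda H_k)\le4^{-k},\qquad\operatorname{diam}_\rho\bigl((o^l_\sigma)^{-1}H_k\bigr)\le2^{-k}.\tag{5.1}$$
These are finitely many conditions.

The set $C=G\setminus\bigcup_kH_k$ is closed and nowhere dense, and it contains every $c_k$.

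If $B_l$ meets $C$, then $l$ is active. Otherwise $B_l$ would lie in the finite disjoint union $\bigcup_{i<l}\overline{H_i}$. Each $B_l\cap\overline{H_i}$ would then be open, hence contained in $H_i$ by regularity, and $B_l$ would miss $C$.

**Step 2: decomposing $X$.** Cover the meager set $CX^{-1}$ by closed nowhere dense sets $F_p$. For $x\in X$ we have $C\subseteq\bigcup_pF_px$. By Baire's theorem in $C$, there are $l$ and $p$ with $\emptyset\ne B_l\cap C\subseteq F_px$. Thus $X$ is covered by the countably many sets
$$\{x\in qV_{r_l}:B_l\cap C\subseteq F_px\}\qquad(l\text{ active},\ p\in\omega,\ q\in Q).$$

Fix one of them, translate it on the left by $q^{-1}$, and call the result $Y$. With $F=F_pq$ we have
$$Y\subseteq V_{r_l},\qquad B_l\cap C\subseteq Fy\quad\text{for all }y\in Y.\tag{5.2}$$
It suffices to show that $Y$ is $\varphi$-small in $\lambda$ and has compact closure.

**Step 3: covering $Y$.** Fix $m\ge l$. Since $F$ is closed and nowhere dense, we can choose $r>0$ and points $g_\sigma$, for $\sigma\in2^m$, with $V_rg_\sigma\subseteq O^l_\sigma\setminus F$.

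Let $y\in Y$ and $\sigma\in2^m$. By (5.2), the set $V_rg_\sigma y$ lies in $R_l$ and misses $C$. Hence $g_\sigma y\in H_k$ for some $k\ge l$. Moreover $2^{-k}>r$, since otherwise $c_k\in V_rg_\sigma y$.

We now choose $\sigma$ depending on $y$. For $l\le k<m$, the set $H_ky^{-1}$ is empty or has $\rho$-diameter less than $\gamma_k^l$. It therefore misses one of the two children of any $O^l_\tau$ with $|\tau|=k$. Choosing one bit at a time, we obtain $\sigma\in2^m$ such that $O^l_\sigma y$ misses $H_k$ for all $l\le k<m$. It follows that
$$Y\subseteq\bigcup\{g_\sigma^{-1}H_k:\ \sigma\in2^m,\ k\ge m\text{ active},\ 2^{-k}>r\}.$$

This cover is finite. By (5.1), its $\varphi$-sum in $\lambda$ is at most $2^m\sum_{k\ge m}4^{-k}\le2^{1-m}$. Since $m$ is arbitrary, $Y$ is $\varphi$-small, and in particular $\lambda$-totally bounded.

Finally, write $g_\sigma^{-1}=v(o^l_\sigma)^{-1}$, where $|v|=\lambda(g_\sigma,o^l_\sigma)\le2^{-m}$. Left multiplication by $v$ moves each point a $\rho$-distance $|v|$. By (5.1), every member of the cover has $\rho$-diameter at most $3\cdot2^{-m}$. So $Y$ is also $\rho$-totally bounded, and its closure is compact. ∎

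Inversion is an isometry of $D$, so left and right meager-additivity coincide in every Polish group.

**Corollary 5.1.** *Let $G$ be a non-locally compact Polish group. A set $X\subseteq2^\omega$ is an $SR^{\mathcal M}$ set if and only if all its Borel images in $G$ are meager-additive.*

*Proof.* The forward implication is proved as in Theorem B(2).

Conversely, let $Y\subseteq\omega^\omega$ be a Borel image of $X$. By Theorem C, $\Psi[Y]$ has sharp measure zero, and by (4.1) and (S1) so does $Y$. Hence $Y$ lies in a $\sigma$-compact set, so it is bounded under eventual domination. If $Y\subseteq2^\omega$, then $Y$ is also meager-additive in $2^\omega$, by Theorem C. These two properties of Borel images characterize $SR^{\mathcal M}$ sets [BJ, Theorem 2.3]. ∎

## 6. Proof of Theorem D

A set $X$ has *strict measure zero* if its packing measure vanishes for every gauge. These sets form a $\sigma$-ideal. We use the following equivalent condition [Z2, §3]: for every positive sequence $(\varepsilon_k)$ there are $F_k\subseteq X$ with $|F_k|\le k$ such that each $x\in X$ is within $\varepsilon_k$ of $F_k$ for all but finitely many $k$.

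We may assume that $G$ is locally compact and nondiscrete. Fix a right Haar measure $\mu$, which is then nonatomic, and a compact neighborhood $K$ of $e$.

In Shelah's construction [BJ, Lemma 3.3], different initial segments are tested on disjoint blocks of coordinates, which makes translates independent. The next lemma gives an approximate version without coordinates.

**Lemma 6.1.** *Let $0<p<1$, $\delta,\theta>0$ and $m\ge2$. There is a Borel set $A\subseteq K$ with $\mu(A)=(1-p)\mu(K)$ such that, whenever $y_1,\dots,y_m\in K$ are $\delta$-separated in $\lambda$,*
$$\mu\Bigl(\bigcap_{i=1}^mAy_i^{-1}\Bigr)\le(1-p)^m\mu(K)+\theta .$$

*Proof.* Partition $K$ into Borel sets $L_1,\dots,L_N$ of $\lambda$-diameter less than $\delta$. We will choose $A_k\subseteq L_k$ successively. Put
$$f_0=(1-p)\mathbf 1_K,\qquad u_k=\mathbf 1_{A_k}-(1-p)\mathbf 1_{L_k},\qquad f_k=f_{k-1}+u_k ,$$
so that $0\le f_k\le1$. For a $\delta$-separated tuple $\bar y\in K^m$, let
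$$I_k(\bar y)=\int\prod_{i=1}^mf_k(gy_i)\,d\mu(g).$$
Then $I_0(\bar y)\le(1-p)^m\mu(K)$.

For any $g$, at most one of the points $gy_i$ lies in $L_k$. When the product is expanded, terms with two or more factors $u_k$ therefore vanish. Right invariance gives
$$I_k(\bar y)-I_{k-1}(\bar y)=\sum_{i=1}^m\int_{L_k}u_k(z)\prod_{j\ne i}f_{k-1}(zy_i^{-1}y_j)\,d\mu(z).\tag{6.1}$$

Suppose $f_{k-1}$ has been defined. Right translation is continuous in $L^1(\mu)$, and $0\le f_{k-1}\le1$. Hence the functions
$$z\mapsto\prod_{j=1}^{m-1}f_{k-1}(zw_j),\qquad w_1,\dots,w_{m-1}\in K^{-1}K,$$
form a compact subset of $L^1(L_k)$. So there is a finite Borel partition of $L_k$ such that each of them is within $\theta/(mN)$, in $L^1$, of a function constant on the cells.

Let $A_k$ contain exactly the proportion $1-p$ of every cell. Then $|u_k|\le1$, and $u_k$ has integral zero on each cell. By (6.1), $|I_k(\bar y)-I_{k-1}(\bar y)|\le\theta/N$ for all $\bar y$.

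Put $A=\bigcup_kA_k$. Since $f_N=\mathbf 1_A$, summing these estimates proves the lemma. ∎

*Proof of Theorem D.* Let $X$ be null-additive. Splitting $X$ into countably many pieces and translating them on the left, we may assume $X\subseteq K$. Let $(\varepsilon_k)$ be given. We may assume it is decreasing.

For $n\ge2$, let $A^n$ be given by Lemma 6.1 with
$$p=\theta=2^{-n},\qquad m=4^n,\qquad\delta=\delta_n:=\varepsilon_{8^{n+1}}.$$
Then $\mu(\bigcap_{n\ge2}A^n)\ge\mu(K)/2$. Choose a compact $P\subseteq\bigcap_{n\ge2}A^n$ of positive measure.

The set $Z=G\setminus QP$ is null. Otherwise the Steinhaus–Weil theorem would give $ZP^{-1}$ nonempty interior, so it would contain a point of $Q$, which is impossible.

By null-additivity, $ZX^{-1}$ is null. Choose a compact set $T$ of positive measure disjoint from it, so that $TX\subseteq QP$. Replacing $T$ by the support of $\mu{\restriction}T$, we may assume that every nonempty relatively open subset of $T$ has positive measure.

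For each $x\in X$, Baire's theorem in $T$ gives $l$ and $q\in Q$ with $\emptyset\ne T\cap B_l\subseteq qPx^{-1}$. We can therefore write $X=\bigcup_{i\in\omega}Y_i$, where $T_iY_i\subseteq P$ for some set $T_i=q^{-1}(T\cap B_l)$ of positive measure.

If $Y_i$ contains $4^n$ points that are $\delta_n$-separated, the choice of $A^n$ gives
$$\mu(T_i)\le \exp(-2^n)\,\mu(K)+2^{-n}.$$
This fails for all $n\ge n_i$, for some $n_i$. For such $n$, take a maximal $\delta_n$-separated set $S_{i,n}\subseteq Y_i$. It has fewer than $4^n$ points, and every point of $Y_i$ is within $\delta_n$ of it.

Put $S_n=\bigcup\{S_{i,n}:i<n,\ n_i\le n\}$, so that $|S_n|\le n4^n\le8^n$. Define $F_k=S_n$ when $8^n\le k<8^{n+1}$ and $n\ge2$, and $F_k=\emptyset$ when $k<64$. Then $|F_k|\le k$, and each $x\in X$ is within $\delta_n\le\varepsilon_k$ of $F_k$ for all large $k$. Thus $X$ has strict measure zero. ∎
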